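\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ha}{\mathcal{H}^1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Equilibrium Limit for Multicomponent Adsorption]{The Equilibrium Limit for Multicomponent Langmuir Adsorption with Arbitrary Rates and Fading Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the kinetic model of chromatography, with any number of competing species, are shown to converge strongly to the entropy solution of the equilibrium system as the relaxation time tends to zero. The convergence is global in time. The data are measurable and may be large, the rate constants are arbitrary, and each species may have its own memory kernel. The only a priori estimate is the one given by the free energy. To identify the limit, it is proved that, for solutions of the chromatography system with finite entropy production, the free energy inequality implies all the Kru\v{z}kov-type entropy inequalities.
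\end{abstract}
\maketitle

\section{Introduction and Main Theorems}

We are concerned with the limit $\eps\to0$ for the system of conservation laws with memory
\begin{equation}\label{kin}
\partial_tq_i+\partial_xc_i=0,\qquad q_i(t,x)=\int_0^\infty k_i(a)\,g_i(t-\eps a,x)\,da,\qquad i=1,\dots,n,
\end{equation}
in the quadrant $Q=\{t>0,\ x>0\}$, where
\begin{equation}\label{g}
g_i=K_i\,\theta\,c_i\quad\text{for }t>0,\qquad \theta=1-\sum_jq_j,
\end{equation}
with data
\begin{equation}\label{data}
g(t,x)=q^0(x)\quad\text{for }t<0,\qquad c(t,0)=c^b(t).
\end{equation}
Here $0<K_1<\dots<K_n$ are constants. We put $K_0=0$, write $|\cdot|$ for the $\ell^1$ norm on $\R^n$, and set $u^\pm=\max(\pm u,0)$. The data are measurable and satisfy
\begin{equation}\label{hypD}
c^b_i\ge0,\qquad q^0_i\ge0,\qquad \sup|c^b|<\infty,\qquad \sup|q^0|<1.
\end{equation}
The kernels are absolutely continuous on $[0,\infty)$ and, for some constant $\kappa>0$,
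\begin{equation}\label{hypK}
0\le-k_i'\le\kappa k_i,\qquad \int_0^\infty k_i(a)\,da=1,\qquad \int_0^\infty a\,k_i(a)\,da<\infty .
\end{equation}

The system describes $n$ solutes carried through a column, where they compete for the sites of a solid bed. The concentration of the $i$th solute is $c_i$, the fraction of sites that it occupies is $q_i$, and the vacant fraction is $\theta$. Time is counted from the arrival of the carrier fluid at $x$. Molecules are adsorbed according to the law of mass action and stay on the bed for a random time, as in Giddings--Eyring \cite{GE}; the tail of its distribution is proportional to $k_i$. The basic case $k_i(a)=\alpha_ie^{-\alpha_ia}$ is the Langmuir kinetics
\begin{equation}\label{thomas}
\partial_tq_i+\partial_xc_i=0,\qquad \partial_tq_i=\frac{\alpha_i}{\eps}\,(K_i\theta c_i-q_i),
\end{equation}
which Thomas \cite{Th} solved for $n=1$. The equilibrium theory of chromatography (see Rhee--Aris--Amundson \cite{RAA}) sets $\eps=0$ and arrives at
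\begin{equation}\label{eq}
\partial_th(c)+\partial_xc=0,\qquad h_i(c)=\frac{K_ic_i}{1+\sum_jK_jc_j}.
\end{equation}
This is a system of Temple type \cite{Te}, whose solutions develop shocks. Its strict hyperbolicity may fail where a species is absent. The problem is to show that \eqref{eq}, with its usual entropy condition, is the limit of the kinetic model whatever the rates are.

For $n=1$, relaxation limits of this kind are governed by comparison and $L^1$ contraction; see Tveito--Winther \cite{TW}. The same holds for the scalar laws with monotone memory kernels of Cockburn--Gripenberg--Londen \cite{CGL} and Chen--Christoforou \cite{CC}. For $n\ge2$, the closest results concern the exchange law $\eps\,\partial_tq=h(c)-q$, in which all species relax at one rate. Bressan--Shen \cite{BS} obtained uniform $BV$ bounds and convergence for data of small total variation, and James \cite{Ja} proved convergence by compensated compactness. To our knowledge, convergence past the formation of shocks has remained open for \eqref{thomas} with general rates.

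The difficulty can be seen from the entropies. For $\la\in\Lambda:=(0,\infty)\setminus\{K_1,\dots,K_n\}$, let
\begin{equation}\label{PL}
P_\la(q)=1+\sum_i\frac{K_iq_i}{\la-K_i},\qquad L_\la(c)=\frac1\la+\sum_i\frac{K_ic_i}{\la-K_i}.
\end{equation}
Then $\partial_tP_\la+\partial_xL_\la=0$. The Kru\v{z}kov-type entropy productions of \eqref{eq} (cf.\ James--Peng--Perthame \cite{JPP}) are
\begin{equation}\label{m}
m_\la:=\partial_tP_\la^\pm+\partial_xL_\la^\pm=\tfrac12\big(\partial_t|P_\la|+\partial_x|L_\la|\big).
\end{equation}
The law $\eps\,\partial_tq=h(c)-q$ gives $m_\la\le0$ for every $\eps>0$. This supplies both invariant regions and the entropy condition for the limit. For \eqref{thomas}, however, $m_\la$ takes both signs unless the products $\alpha_iK_i$ all coincide. What remains is the free energy, which at equilibrium is the pair
\begin{equation}\label{AB}
\begin{aligned}
B(q)&=\theta\log\theta+\sum_iq_i\log q_i+\log(n+1),\\
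A(c)&=\sum_i\Big(c_i\log(K_ic_i)-c_i+\frac1{K_i}\Big).
\end{aligned}
\end{equation}
It bounds $c$ only in $L\log L$, and it provides only one inequality.

We call a nonnegative $c\in L^1_{loc}(\overline Q;\R^n)$, together with $q=h(c)$, a \emph{weak solution} of \eqref{eq} with data $(q^0,c^b)$ if there are $N_i\in C(\overline Q)$ with
\begin{equation}\label{N}
\partial_tN_i=c_i,\quad \partial_xN_i=-q_i,\quad N_i(t,0)=\int_0^tc_i^b,\quad N_i(0,x)=-\int_0^xq_i^0 .
\end{equation}
It is an \emph{entropy solution} if, in addition, $c$ is bounded and $m_\la\le0$ in $Q$ for every $\la\in\Lambda$. For $\delta>0$, let $I_\delta$ be the set of $\la\in(0,K_n)$ at distance more than $\delta$ from $\{K_1,\dots,K_n\}$. Our first result gives compactness.

\begin{thm}\label{T1}
Assume \eqref{hypD}--\eqref{hypK}. For each $\eps>0$, problem \eqref{kin}--\eqref{data} has a unique locally bounded solution $(c^\eps,q^\eps)$. Every sequence $\eps\to0$ has a subsequence along which $(c^\eps,q^\eps)\to(c,h(c))$ in $L^1_{loc}(\overline Q)$. The limit is a weak solution of \eqref{eq} with the following properties.
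\begin{enumerate}
\item[(F)] For a.e.\ $\la$, $m_\la$ is a Radon measure on $Q$, and $\int_{I_\delta}|m_\la|(R)\,d\la/\la<\infty$ for all $\delta>0$ and all compact $R\subset Q$.
\item[(G)] $A(c)\in L^1_{loc}$, and $\mu:=\partial_tB(q)+\partial_xA(c)$ is a Radon measure on $Q$ whose positive part is concentrated on $Z\times\R$ for some Lebesgue null set of times $Z$.
\end{enumerate}
\end{thm}

The set $Z$ allows for concentrations of $c^\eps\log c^\eps$. These two properties suffice to select the limit.

\begin{thm}\label{T2}
A weak solution of \eqref{eq} with data \eqref{hypD} that satisfies {\rm(F)} and {\rm(G)} is an entropy solution.
\end{thm}

For a convex scalar law, one entropy is known to imply all the others; see Panov \cite{Pa} and De Lellis--Otto--Westdickenberg \cite{DOW}. Marconi \cite{Ma} recovered this fact for finite entropy solutions by showing that the production is carried by curves, and we also reduce the question to curves. See \cite{AMT,Ta} for recent work on the structure of such solutions for $2\times2$ systems.

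The main result of the paper is the following.

\begin{thm}\label{T3}
Assume \eqref{hypD}--\eqref{hypK}. As $\eps\to0$, the whole family $(c^\eps,q^\eps)$ converges in $L^1_{loc}(\overline Q)$ to $(c,h(c))$, where $c$ is the only entropy solution of \eqref{eq} with data $(q^0,c^b)$. In particular, the limit does not depend on the kernels, and the conclusion holds for \eqref{thomas} with any $\alpha_1,\dots,\alpha_n>0$.
\end{thm}

Bounded solutions of strictly hyperbolic Temple systems were treated in \cite{BG,Bi}, and the case of equal $K_i$ in \cite{ACFS}. Since our data may leave the strictly hyperbolic region, we prove the uniqueness statement that we need.

Section 2 derives a bound on the $m_\la$ from the dissipation of free energy and deduces strong compactness. In Section 3, we show that $m_\la\le0$ on monotone curves, and we pass from curves to the whole quadrant by a maximum principle. Section 4 identifies the limit and closes with examples of kernels.

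\section{Proof of Theorem \ref{T1}}

\subsection{The Entropies}
Let $\Sigma=\{q:q_i\ge0,\ \theta\ge0\}$. A direct computation gives
\begin{equation}\label{PthL}
P_\la(q)=\la\theta L_\la(c)\qquad\text{when }q=h(c).
\end{equation}
For $q$ in the interior of $\Sigma$, the function $\la\mapsto P_\la(q)$ equals $\theta$ at $0$ and decreases between its poles. Hence
\begin{equation}\label{roots}
P_\la(q)=\prod_{l=1}^n\frac{\la-\omega_l}{\la-K_l},\qquad K_{l-1}\le\omega_l\le K_l,
\end{equation}
with strict inequalities. By continuity, \eqref{roots} holds on all of $\Sigma$. Thus $\{\la\in\Lambda:P_\la<0\}=\bigcup_l(\omega_l,K_l)$, and this set determines $q$.

Let $\chi(\la)$ be the indicator of this set for the state $q_i^*=1/(n+1)$, $c_i^*=1/K_i$. Then
\begin{equation}\label{super}
B=\int_0^{K_n}(P_\la^-+\chi P_\la)\frac{d\la}\la,\qquad A=\int_0^{K_n}(L_\la^-+\chi L_\la)\frac{d\la}\la .
\end{equation}
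Indeed, all terms vanish at the reference state. At an interior state $q=h(c)$, the derivatives of the two integrals with respect to $q_i$ and $c_i$ both equal
\[
\sum_l\int_{\omega_l}^{\omega_l^*}\Big(\frac1\la+\frac1{K_i-\la}\Big)d\la=\log\frac{q_i}\theta=\log(K_ic_i),
\]
because \eqref{roots} shows that $\theta$ and $q_i$ are constant multiples of $\prod_l\omega_l$ and $\prod_l|K_i-\omega_l|$. The identities extend to boundary states by convexity and lower semicontinuity.

The integrands in \eqref{super} are nonnegative. Since $\chi=1$ just below each $K_i$ and $\chi=0$ just above it, we also have, for every $\la_0>0$,
\begin{equation}\label{polebd}
P_\la^-+\chi P_\la\le C,\qquad L_\la^-+\chi L_\la\le C(1+|c|)\qquad\text{for }\la\in\Lambda\cap(\la_0,K_n).
\end{equation}

\subsection{Existence and the Free Energy Estimate}
We drop the index $\eps$ until Section 2.4. Put $p_i=-k_i'\ge0$ and $g_i^a(t,x)=g_i(t-\eps a,x)$. Then
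\begin{equation}\label{qt}
-\partial_xc_i=\partial_tq_i=\frac1\eps\int_0^\infty(g_i-g_i^a)\,p_i(a)\,da,\qquad \int_0^\infty g_i^a\,p_i\,da\le\kappa q_i,
\end{equation}
where the inequality holds as long as $g_i\ge0$.

On a bounded rectangle, truncate $\theta$ to $[0,1]$ and $c_i$ to a large interval $[0,\bar c]$ in \eqref{g}. The equations for $q$ and $c$, the latter integrated in $x$, then define a contraction for a sup norm with an exponential weight in $t+x$. The fixed point satisfies $q_i\ge0$, $\partial_xc_i\ge-Cc_i^+$ and $\partial_t\theta\ge-C\theta^+$, with $C$ depending on $\eps$ and $\bar c$. Therefore $c_i\ge0$, $0<\theta\le1$ and $c_i\le c_i^b+\kappa x/\eps$, so the truncation is inactive. The same contraction gives uniqueness and continuous dependence in the sup norm.

Add to each component of the data a positive constant so small that the solution changes by less than $\eps$ on $[0,1/\eps]^2$. This does not affect the limit. We may thus assume that $c_i,q_i,g_i,\theta$ are locally bounded away from zero for each fixed $\eps$.

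From now on, $\iint$ denotes integration over an arbitrary fixed rectangle $(0,T)\times(0,X)$, $\eps$ is small, and $C$ is independent of $\eps$. Let $\phi(u)=u\log u-u$ and
\[
H(v|u)=v\log(v/u)-v+u\ge(\sqrt v-\sqrt u)^2 .
\]
As for scalar laws with memory \cite{CGL,CC}, the monotonicity of the kernel produces a dissipation:
\[
\partial_t\int_0^\infty k_i\,\phi(g_i^a)\,da=\log g_i\;\partial_tq_i-\frac1\eps\int_0^\infty H(g_i^a|g_i)\,p_i\,da .
\]
Since $\log g_i=\log(K_ic_i)+\log\theta$, summation over $i$ gives
\begin{equation}\label{free}
\partial_t\Big(\phi(\theta)+\sum_i\int_0^\infty k_i\,\phi(g_i^a)\,da\Big)+\partial_xA(c)=-\D,
\end{equation}
where $\D=\eps^{-1}\sum_i\int_0^\infty H(g_i^a|g_i)\,p_i\,da\ge0$. Consequently,
\begin{equation}\label{apriori}
\sup_{x\le X}\int_0^TA(c)\,dt+\iint\D\le C .
\end{equation}

\begin{lem}\label{L:eq}
There is $M\ge2$, independent of $\eps$, such that
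\begin{equation}\label{near}
\sum_i\iint g_i\log g_i\,\one_{\{g_i\ge M\}}\le C\eps,\qquad \iint\min(1,|g-q|^2)\le C\eps .
\end{equation}
\end{lem}

\begin{proof}
Fix $i$ and omit it. By continuity of translations in $L^1$, there are $a_0,b_0>0$ such that
\begin{equation}\label{overlap}
\inf_{0\le b\le b_0}\int_0^{a_0}\min\big(p(a),p(a+b)\big)\,da>0 .
\end{equation}
Since $p$ is bounded and $k(a)\ge k(0)e^{-\kappa a}$, we have
\[
\int_0^{a_0}g(t+\eps a)\,p(a)\,da\le Cq(t+\eps a_0)\le C .
\]
The inequality $H(v|u)\ge\frac12v\log v-u\sqrt v$ now shows that, if $M$ is large,
\[
g(t)\log g(t)\le C\int_0^{a_0}H\big(g(t)\,|\,g(t+\eps a)\big)\,p(a)\,da\qquad\text{whenever }g(t)\ge M .
\]
Integrating, and using \eqref{apriori} up to time $T+1$, we obtain the first bound.

Let $u=\min(g,M)$, and let $e_T(a)$ be the norm of $u-u^a$ in $L^2((-\infty,T)\times(0,X))$. By \eqref{apriori}, $\int e_{T+1}^2\,p\,da\le C\eps$. For $a\le a_0$,
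\[
e_T(b)\le e_{T+1}(a)+e_{T+1}(a+b).
\]
Hence \eqref{overlap} gives $e_T(b)\le C\sqrt\eps$ for $b\le b_0$. As $e_T$ is subadditive, $e_T(a)\le C(1+a)\sqrt\eps$ for all $a$. By the moment condition in \eqref{hypK}, $u-\int k\,u^a\,da$ is $O(\sqrt\eps)$ in $L^2$. The remaining part of $g-q$ comes from $(g-M)^+$ and is $O(\eps)$ in $L^1$. This proves the second bound.
\end{proof}

\subsection{Estimate of the Entropy Production}
Let $m_\la^\eps$ be defined by \eqref{m} with $P_\la=P_\la(q^\eps)$ and $L_\la=L_\la(c^\eps)$.

\begin{lem}\label{L:prod}
For every $\delta>0$, we have $\displaystyle\iint\int_{I_\delta}|m^\eps_\la|\,\frac{d\la}\la\le C_\delta$.
\end{lem}

\begin{proof}
Put $\hat c_i=q_i/(K_i\theta)$, so that $q=h(\hat c)$. By the chain rule and \eqref{PthL},
\[
m_\la^\eps=\big(\one_{\{L_\la(c)<0\}}-\one_{\{L_\la(\hat c)<0\}}\big)\,\partial_tP_\la(q).
\]
We follow a root $\omega$ of $\la\mapsto L_\la(c^r)$ along the segment $c^r=(1-r)\hat c+rc$. At the root,
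\[
-\omega\,\partial_\la L_\omega=\frac1\omega+\omega\sum_i\frac{K_ic_i^r}{(\omega-K_i)^2}=\sum_i\frac{K_i^2c_i^r}{(\omega-K_i)^2}\ge\frac{1+|c^r|}C .
\]
Set $G=\theta+|g|$. While $\omega\in I_\delta$, it follows that
\[
\Big|\frac{d\log\omega}{dr}\Big|\le C_\delta\frac{|c-\hat c|}{1+|c^r|}\le C_\delta\frac{|g-q|}{1-r+rG}.
\]
Every $\la$ at which the two indicators differ is passed by a root. Therefore
\[
\int_{I_\delta}|m_\la^\eps|\frac{d\la}\la\le\frac{C_\delta}\eps\,F,\qquad F:=\eps|\partial_tq|\,|g-q|\,\frac{\log G}{G-1}.
\]
We bound $F$ by means of \eqref{qt} in three cases.

If $G\ge1+nM$, then $F\le CG\log G\le C\sum_ig_i\log g_i\,\one_{\{g_i\ge M\}}$.

If $\frac12\le G<1+nM$, we use $|v-u|\le H(v|u)+2\sqrt{uH(v|u)}$. This gives $\eps|\partial_tq|\le C(\eps\D+\sqrt{\eps\D})$. Since $|g-q|$ is bounded,
\begin{equation}\label{Fbd}
F\le C\big(\eps\D+\min(1,|g-q|^2)\big).
\end{equation}

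If $G<\frac12$, then $\frac12\le|g-q|\le2$. Moreover, $g_i\log(1/G)\le1$ and
\[
g_i^a\log(1/G)\le g_i^a\log(1/g_i)\le H(g_i^a|g_i)+1 .
\]
Thus \eqref{Fbd} holds again.

By \eqref{apriori} and \eqref{near}, we conclude that $\iint F\le C\eps$.
\end{proof}

\subsection{Compactness}
We need an elementary form of the div-curl lemma of Murat and Tartar \cite{Tar}. Consider a rectangle with coordinates $(y_1,y_2)$, and a field $(a,b)\in L^\infty\times L^1$ whose divergence is a measure. By mollification, the divergence may be tested with any $\varphi\in C_c$ such that $\partial_1\varphi\in L^1$ and $\partial_2\varphi\in L^\infty$.

Let $(a^j,b^j)$ be bounded in $L^\infty\times L^1$, with divergences bounded as measures. Let $Y^j$ be continuous, with $\nabla Y^j\in L^1\times L^\infty$ and $Y^j\to Y$ uniformly, and let $Y_\rho$ be a mollification of $Y$. Testing with $\varphi(Y^j-Y_\rho)$, where $\varphi\in C^1_c$, we find
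\begin{equation}\label{dc}
\lim_{\rho\to0}\limsup_{j\to\infty}\Big|\int\varphi\,\big(a^j\partial_1+b^j\partial_2\big)(Y^j-Y_\rho)\,dy\Big|=0 .
\end{equation}
Suppose that $(\tilde a^j,\tilde b^j)$ is divergence-free, that $\tilde a^j$ is uniformly bounded, and that $b^j,\tilde b^j$ are equi-integrable. The normalized stream functions of $(\tilde a^j,\tilde b^j)$ are then equicontinuous. Taking them as $Y^j$, we see that $\tilde a^jb^j-a^j\tilde b^j$ is weakly continuous.

The next lemma will be used twice. In it, $V_\la(q)$ stands either for $1/(\la\theta)$ or for $\la+w(q)$, where $w\ge0$ is continuous on $\Sigma$.

\begin{lem}\label{L:cc}
Let $q^j$ be $\Sigma$-valued functions on a rectangle. Suppose that, for each $\la\in\Lambda$, there are equi-integrable $b_\la^j$ such that
\[
\partial_1P_\la(q^j)+\partial_2b_\la^j=0,\qquad b_\la^j-V_\la(q^j)P_\la(q^j)\to0\quad\text{in measure}.
\]
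Suppose also that $q^j$ generates a Young measure and that, for a dense set of $\la$, the distributions $\partial_1P_\la(q^j)^-+\partial_2(b_\la^j)^-$ are bounded as measures along a subsequence, which may depend on $\la$. Then $q^j$ converges in $L^1$.
\end{lem}

\begin{proof}
Write $\langle\cdot\rangle$ for the Young measure at a typical point. Since $P_\la\ge1$ for $\la>K_n$, the functions $V_\la$ are integrable with respect to it. For $\la$ in a countable dense set and all $\zeta\in\Lambda$, weak continuity gives
\begin{equation}\label{comm}
\big\langle(V_\la-V_\zeta)P_\zeta P_\la^\pm\big\rangle=\langle P_\zeta\rangle\langle V_\la P_\la^\pm\rangle-\langle V_\zeta P_\zeta\rangle\langle P_\la^\pm\rangle .
\end{equation}
Assume that $\langle P_\la^+\rangle$ and $\langle P_\la^-\rangle$ are both positive. The choice $\zeta=\la$ shows that $\langle V_\la P_\la^\pm\rangle/\langle P_\la^\pm\rangle$ is the same for the two signs. Hence so is the right side of \eqref{comm} divided by $\langle P_\la^\pm\rangle$. Dividing also by $\la-\zeta$ and letting $\zeta\to\la$, we get
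\[
\frac{\langle\partial_\la V_\la\,(P_\la^+)^2\rangle}{\langle P_\la^+\rangle}=-\frac{\langle\partial_\la V_\la\,(P_\la^-)^2\rangle}{\langle P_\la^-\rangle}.
\]
This is impossible, because $\partial_\la V_\la$ has a strict sign. So any two states $q,q'$ in the support satisfy $P_\la(q)P_\la(q')\ge0$ for a dense set of $\la$. By \eqref{roots}, $q=q'$.
\end{proof}

By \eqref{apriori}, $c^\eps$ is equi-integrable. Since $g=G\,h(c)$ and $|G-1|\le|g-q|$, Lemma \ref{L:eq} shows that $q^\eps-h(c^\eps)\to0$ in measure. Pass to a subsequence that generates a Young measure. By Lemma \ref{L:prod} and Fatou's lemma, $\liminf\iint|m^\eps_\la|<\infty$ for a.e.\ $\la$; note that $m_\la^\eps=0$ for $\la>K_n$. Lemma \ref{L:cc} applies with $(y_1,y_2)=(t,x)$, $b_\la=L_\la(c^\eps)$ and $V_\la=1/(\la\theta)$. As $h$ is injective,
\[
(c^\eps,q^\eps)\to(c,h(c))\qquad\text{in }L^1_{loc}(\overline Q).
\]
By \eqref{apriori}, the potentials $N_i^\eps$ of $(c^\eps,q^\eps)$ are equicontinuous on bounded subsets of $\overline Q$. Hence $c$ is a weak solution. Lower semicontinuity and Fatou's lemma give (F) and $A(c)\in L^1_{loc}$.

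\subsection{The Free Energy of the Limit}
Along a subsequence, $A(c^\eps)\rightharpoonup A(c)+\xi$ as measures on $Q$, with $\xi\ge0$. By \eqref{near}, $\phi(g_i^\eps)\to\phi(q_i)$ in $L^1_{loc}$. Hence \eqref{free} gives
\begin{equation}\label{mudef}
\mu+\partial_x\xi\le0 .
\end{equation}
To obtain (G), we show that $\partial_x\xi$ is a measure carried by a null set of times.

Fix $\la_0<\omega_1^*$, and let $B_0,A_0$ be the parts of the integrals \eqref{super} over $(0,\la_0)$. By \eqref{polebd}, $A-A_0$ is continuous with linear growth, so $A_0(c^\eps)\rightharpoonup A_0(c)+\xi$. The divergences of $(B_0(q^\eps),A_0(c^\eps))$ are locally bounded as measures by Lemma \ref{L:prod}. The divergence of $(B_0(q),A_0(c))$ is a measure by (F). Thus $\partial_x\xi$ is a measure.

Next, $\theta^\eps A_0(c^\eps)$ is equi-integrable, by \eqref{near} and the bound
\[
\theta A_0(c)\le\theta A(c)\le C+C\sum_ig_i\log^+(K_ic_i)\le C+C\sum_i\big(g_i\log^+g_i+K_ic_i\big).
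\]
Apply \eqref{dc} to $(B_0(q^\eps),A_0(c^\eps))$ and $Y^\eps=x+\sum_iN_i^\eps$, whose gradient is $(|c^\eps|,\theta^\eps)$. The result is $\int\varphi\,\theta_\rho\,d\xi\to0$ as $\rho\to0$. Since $\theta_\rho\ge0$ and $\theta_\rho\to\theta>0$ a.e., Fatou's lemma shows that $\xi$ is singular with respect to Lebesgue measure.

On a rectangle compactly contained in $Q$, let $Z$ be a null set that carries the singular parts of the $t$-marginals of $\xi$ and $|\partial_x\xi|$. Put $\xi'=\one_{\{t\notin Z\}}\xi$. Then $\partial_x\xi'=\one_{\{t\notin Z\}}\partial_x\xi$, and both measures can be disintegrated with respect to $dt$. Almost every slice of $\xi'$ has a measure as its derivative, and so is a $BV$ function of $x$. Thus $\xi'$ is absolutely continuous as well as singular, and it vanishes. Hence $\partial_x\xi$ is concentrated on $Z\times\R$. Exhausting $Q$ by such rectangles and using \eqref{mudef}, we obtain (G). This proves Theorem \ref{T1}.

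\section{Proof of Theorem \ref{T2}}

We write $y\le z$ for the coordinatewise order in the plane, and $[y,z]$ for the corresponding closed rectangle. A curve is \emph{monotone} if both coordinates are nondecreasing along it. Let $\Lambda_*$ be the set of $\la\in\Lambda$ for which $m_\la$ is a Radon measure. It has full measure by (F).

\subsection{Entropy Production on a Curve}
We use the following standard facts \cite{CF,ACM}. A bounded field with measure divergence has a normal trace on each side of a Lipschitz graph, defined by the Gauss--Green formula. The trace depends linearly on the field and is bounded by its sup norm. The divergence, restricted to the graph, is the jump of the traces times $\Ha$.

\begin{lem}\label{L:curve}
If $\gamma\subset Q$ is a compact monotone curve and $\la\in\Lambda_*$, then $m_\la\le0$ on $\gamma$.
\end{lem}

\begin{proof}
We prolong $\gamma$ slightly, so that its ends play no role.

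\emph{Step 1. Coordinates in which the fields are bounded.} Let
\[
s=t+K_nx+\sum_iK_iN_i,\qquad w=K_n-\sum_iK_iq_i\ge0 .
\]
Then $\partial_ts=1/\theta\ge1$ and $\partial_xs=w$. The map $(t,x)\mapsto(x,s)$ is a homeomorphism onto an open set, its inverse is Lipschitz, and it preserves monotone curves. Smooth test functions of $(x,s)$ are admissible test functions of $(t,x)$ in the sense of Section 2.4. By \eqref{PthL},
\begin{equation}\label{form}
L_\la^\pm\,dt-P_\la^\pm\,dx=\la^{-1}P_\la^\pm\,\big(ds-(\la+w)\,dx\big).
\end{equation}
Identifying measures with their images, we get
\begin{equation}\label{xs}
\partial_xP_\la^\pm+\partial_s\big((\la+w)P_\la^\pm\big)=\la\,m_\la,\qquad\la\in\Lambda_* .
\end{equation}

Give $\gamma$ its length measure $\Ha$ in the $(x,s)$ plane. Let $T^\pm_{\la,j}$ be the trace of the form \eqref{form} from side $j=1,2$, evaluated on the forward unit tangent $(\dot x,\dot s)$. Put $E_{\la,j}=T^+_{\la,j}+T^-_{\la,j}$. With a suitable numbering of the sides,
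\begin{equation}\label{jump}
m_\la|_\gamma=\nu_\la\Ha,\qquad 2\nu_\la=E_{\la,1}-E_{\la,2},\qquad T^+_{\la,1}-T^-_{\la,1}=T^+_{\la,2}-T^-_{\la,2}.
\end{equation}
The traces are locally Lipschitz in $\la$, with values in $L^\infty(\gamma)$. Fix a countable dense set $\Lambda_0\subset\Lambda_*$. Extending from $\Lambda_0$, we may take the traces to be continuous in $\la\in\Lambda$ at a.e.\ point of $\gamma$.

\emph{Step 2. Signs of the traces.} We claim that, on each side and at a.e.\ point of $\gamma$,
\begin{equation}\label{signs}
T_\la^+T_\la^-=0,\qquad\text{and}\qquad E_\la<0<E_{\la'}\ \text{ is impossible for }\la<\la' .
\end{equation}
It suffices to treat $\la,\la'\in\Lambda_0$. We blow up, as in Vasseur \cite{Va}. Almost every point of $\gamma$ has a tangent, is a Lebesgue point of all these traces, and satisfies $|m_\la|(B_r\setminus\gamma)=o(r)$ for $\la\in\Lambda_0$, where $B_r$ is the disc of radius $r$ about the point; see \cite[Theorem 2.56]{AFP}. Dilate $q$ about such a point. By Lemma \ref{L:cc} with $(y_1,y_2)=(x,s)$ and $V_\la=\la+w$, a subsequence of the dilations converges in $L^1_{loc}$ on the half-plane $\Pi$ that corresponds to the given side.

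For the limit, the forms $P_\la^\pm(ds-(\la+w)dx)$ are closed in $\Pi$ and have the constant traces $\la T_\la^\pm$. They therefore have Lipschitz potentials that are linear on $\partial\Pi$. Reflecting through the origin if necessary, we may assume that $\Pi=\{s>x\dot s/\dot x\}$ if $\dot x>0$, and $\Pi=\{x>0\}$ if $\dot x=0$.

Suppose that \eqref{signs} fails. Then we have two potentials with
\[
d\psi=\rho\,(ds-v\,dx),\qquad d\psi'=\rho'(ds-v'dx),\qquad\rho,\rho'\ge0,
\]
whose slopes $T,T'$ along $\partial\Pi$ are nonzero, and one of the following holds:
\[
\text{(i)}\ \ v=v'\ \text{ and }\ \rho\rho'=0;\qquad\qquad\text{(ii)}\ \ v<v'\ \text{ and }\ T<0<T' .
\]
In case (ii) we have $\dot x>0$, because $\psi$ is nondecreasing in $s$. Let $u=\psi'-(T'/T)\psi$. This function vanishes on $\partial\Pi$, and
\[
(\partial_x+v\partial_s)u=(v-v')\rho',\qquad\partial_su=\rho'-(T'/T)\rho .
\]
In both cases $\partial_su\ne0$ a.e.\ on $\{\rho>0\}$. This set has positive measure, since $T\neq0$. We reach a contradiction by showing that $u=0$ a.e.\ on it.

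In case (ii), $\partial_su\ge0$, and so $u\ge0$ in $\Pi$. For $0\le\beta\in C_c^1(\R)$, let $f=\rho\,\beta(\psi)\min(|u|,1)$ in $\Pi$ and $f=0$ outside. In the whole plane,
\[
\partial_xf+\partial_s(vf)=0\ \text{ in case (i)},\qquad \partial_xf+\partial_s(vf)\le0\ \text{ in case (ii)}.
\]
The speed $v$ is bounded and $\int f\,ds\le\int\beta$. Hence $\int f\,ds$ is constant in $x$ in case (i), and nonincreasing in case (ii). If $\dot x=0$, it vanishes for $x<0$. If $\dot x>0$, then $\psi\ge Tx/\dot x$ in $\Pi$, so it vanishes when $Tx$ is large; in case (ii) this means for large negative $x$. In all cases $f=0$. As $\beta$ is arbitrary, \eqref{signs} follows.

By \eqref{jump} and \eqref{signs}, $|E_{\la,1}|=|E_{\la,2}|$. If $\nu_\la>0>\nu_{\la'}$ at some point, then $E_{\la,1}>0>E_{\la',1}$ and $E_{\la,2}<0<E_{\la',2}$. This contradicts \eqref{signs} on one of the two sides. Thus, \emph{at a.e.\ point of $\gamma$, the function $\la\mapsto\nu_\la$ does not change sign.}

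\emph{Step 3. The part of $\gamma$ where $t\notin Z$.} By \eqref{super}, \eqref{polebd} and \eqref{form}, the measure $\mu-\int_{I_\delta}m_\la\,d\la/\la$ is, in the coordinates $(x,s)$, the divergence of a field bounded by $C\delta$. Hence (G) gives
\[
\int_{I_\delta}\nu_\la\frac{d\la}\la\le C\delta\qquad\text{a.e.\ on }\gamma\cap\{t\notin Z\}.
\]
Let $\delta\to0$. Since $\nu_\la$ is continuous in $\la$, vanishes for $\la>K_n$, and does not change sign, we obtain $\nu_\la\le0$ for all $\la\in\Lambda$.

\emph{Step 4. The part of $\gamma$ where $t\in Z$.} Return to the coordinates $(t,x)$, and parametrize $\gamma$ by $\tau=t+x$. By the Gauss--Green formula, the traces of $b\,dt-a\,dx$, for a field $(a,b)\in L^\infty\times L^1$ with measure divergence, are the distributional limits as $r\to0$ of
\[
\frac1r\int_0^r\Big(b\,\frac{dt}{d\tau}-a\,\frac{dx}{d\tau}\Big)dy,\qquad a,b\text{ evaluated at }\gamma(\tau)\pm y(1,-1).
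\]
Apply this first to $(B,A)$. Since $B$ is bounded and $A\ge0$, the averages of $A\,dt/d\tau$ are locally bounded in $L^1(d\tau)$. Along a subsequence, they converge to a measure $\mathfrak a$. Now apply it to $(|P_\la|,|L_\la|)$. For every $\delta>0$ we have $|L_\la|\le\delta A+C_\delta$, and therefore
\[
E_{\la,j}\Ha\le\delta\,\mathfrak a+C_\delta\,dt\qquad\text{on }\gamma .
\]
The measure $dt$ vanishes on $\gamma\cap\{t\in Z\}$, so $E_{\la,1}\le0$ and $E_{\la,2}\le0$ a.e.\ there. Their absolute values agree, and hence $\nu_\la=0$.
\end{proof}

\subsection{A Maximum Principle}
Define
\begin{equation}\label{Phi}
\Phi_\la=\frac t\la-x+\sum_i\frac{K_iN_i}{\la-K_i},\qquad\text{so that}\qquad\partial_t\Phi_\la=L_\la,\quad\partial_x\Phi_\la=-P_\la .
\end{equation}
By \eqref{PthL}, the field $(|P_\la|,|L_\la|)$ is orthogonal to $\nabla\Phi_\la$. We can therefore localize its divergence by the values of $\Phi_\la$, as is done for planar transport equations in Bianchini--Gusev \cite{BiG}. For $R=[z_0,z_1]$, let $\partial^-R$ be the union of the two sides through $z_0$, and $\partial^+R$ the union of the two sides through $z_1$.

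\begin{lem}\label{L:mp}
Consider a weak solution for which $m_\la$ is a Radon measure that is nonpositive on every compact monotone curve in $Q$. Then $\Phi_\la(R)=\Phi_\la(\partial^-R)$ for every rectangle $R\subset\overline Q$.
\end{lem}

\begin{proof}
Write $\Phi=\Phi_\la$. Since $\partial^-R$ is connected, it suffices to compare maxima and minima, and by continuity we may assume $R\subset Q$. We treat the maximum; the same argument applies to $-\Phi$. Suppose that
\[
\max_{\partial^-R}\Phi<\underline a<\overline a=\max_R\Phi .
\]
Call $z\in R$ a \emph{record} if $\Phi(z)\ge\underline a$ and $\Phi\le\Phi(z)$ on $[z_0,z]$. Below a record $z$ there is a record with any prescribed value $a\in[\underline a,\Phi(z)]$: minimize $t+x$ on $[z_0,z]\cap\{\Phi\ge a\}$.

Let $d=(\overline a-\underline a)/l$ and $a_j=\underline a+jd$. Choose records $y_1\le\dots\le y_l$ with $\Phi(y_j)=a_j$. As $l\to\infty$ along a subsequence, the monotone polygons through $z_0,y_1,\dots,y_l$ converge to a monotone curve $\gamma\subset R$. We show that $m_\la^+(\gamma)>0$.

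Let $\Omega_j$ be the component of $[z_0,y_j]\cap\{\Phi>a_{j-1}\}$ that contains $y_j$. These sets are disjoint. On $[z_0,y_j]$, the function $\beta=(\Phi-a_{j-1})\one_{\Omega_j}$ is continuous, vanishes near $\partial^-R$, and satisfies $0\le\beta\le d$ and $\nabla\beta=\one_{\Omega_j}\nabla\Phi$. Hence
\[
\partial_t(\beta|P_\la|)+\partial_x(\beta|L_\la|)=2\beta\,m_\la .
\]
Integrate over $[z_0,z]$ for a.e.\ $z\le y_j$. The outgoing flux is the variation of $\beta^2/2$ along $\partial^+[z_0,z]$, which is at least $\beta(z)^2$. Letting $z\to y_j$, we get
\begin{equation}\label{mass}
2m_\la^+(\Omega_j)\ge d .
\end{equation}

It remains to see that most of the $\Omega_j$ are small. Fix $\delta>0$. For $d\ge0$, let $\mathcal C_d$ be the set of levels $a$ for which there are a record $z$ with $|\Phi(z)-a|\le d$ and a continuum of diameter at least $\delta$ in $[z_0,z]\cap\{\Phi\ge\Phi(z)-d\}$. By compactness in the Hausdorff metric, the sets $\mathcal C_d$ are compact and decrease to $\mathcal C_0$ as $d\downarrow0$.

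The set $\mathcal C_0$ is null. Indeed, for $a\in\mathcal C_0$ we have $\Phi=a$ on the continuum. If it meets the interior of $[z_0,z]$, then $a$ is a local maximum value of $\Phi$, and there are only countably many such values. Otherwise it contains a segment parallel to an axis. For rational $x_1<x_2$, let $S$ be the set of $t$ such that $\Phi$ is constant on $\{t\}\times[x_1,x_2]$. Almost everywhere on $S\times[x_1,x_2]$ we have $P_\la=0$, and hence $\partial_t\Phi=L_\la=0$. For a suitable $x\in[x_1,x_2]$, the absolutely continuous function $\Phi(\cdot,x)$ therefore maps $S$ to a null set. Segments in the other direction are treated in the same way.

If $\operatorname{diam}\Omega_j\ge\delta$, then $[a_{j-1},a_j]\subset\mathcal C_d$. For large $l$, all the other $\Omega_j$ lie within distance $2\delta$ of $\gamma$. By \eqref{mass}, the measure $2m_\la^+$ gives this neighborhood of $\gamma$ a mass of at least $\overline a-\underline a-|\mathcal C_d|$. Letting $l\to\infty$ and then $\delta\to0$, we find $2m_\la^+(\gamma)\ge\overline a-\underline a$, a contradiction.
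\end{proof}

\subsection{The Entropy Inequalities and the $L^\infty$ Bound}
Under the hypothesis of Lemma \ref{L:mp},
\begin{equation}\label{back}
\text{each $z\in R$ is joined to $\partial^-R$ by a monotone curve on which $\Phi_\la$ is constant.}
\end{equation}
To see this, apply the lemma to $R\cap[z-(r,r),z]$, move to a point of its incoming boundary with the same value, and repeat until $\partial^-R$ is reached. Then let $r\to0$.

Curves with different values are disjoint. Their ends therefore lie in the same order on $\partial^+R$ and on $\partial^-R$. Applying this to consecutive points of a partition of $\partial^+R$ with distinct values, we obtain
\begin{equation}\label{TV}
TV\{\Phi_\la;\partial^+R\}\le TV\{\Phi_\la;\partial^-R\}.
\end{equation}
By Lemma \ref{L:curve}, this holds for every $\la\in\Lambda_*$. For a.e.\ rectangle $R\subset Q$, the left side of \eqref{TV} minus the right side equals $2m_\la(R)$. Hence $m_\la\le0$ for $\la\in\Lambda_*$, and by continuity for all $\la\in\Lambda$.

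Finally, by \eqref{hypD} we can choose $\la<K_1$ so small that $P_\la(q^0)\ge0$ and $L_\la(c^b)\ge0$. For $R=[0,z]$, the function $\Phi_\la$ is then monotone along $\partial^-R$. By \eqref{TV}, it is monotone in the same sense along $\partial^+R$, which has the same end points. Thus $L_\la(c)\ge0$, and so $|c|\le1/\la$. This proves Theorem \ref{T2}.

\section{Proof of Theorem \ref{T3}}

By Theorems \ref{T1} and \ref{T2}, every sequence $\eps\to0$ has a subsequence that converges to an entropy solution. It remains to show that there is only one. The argument is a version for \eqref{eq} of the variational characterization of Lax \cite{La}.

\begin{lem}\label{L:flow}
Consider an entropy solution, and let $\theta_*=\operatorname{ess\,inf}\theta>0$. For all $z\in Q$ and $\la\in\Lambda$, there is a monotone curve from $\partial Q$ to $z$ along which $\Phi_\la$ is constant, while $t-\la\theta_*x$ and all the functions $(\la-K_i)N_i$ are nondecreasing.
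\end{lem}

\begin{proof}
Each state has at most $n$ roots, so $L_\la\ne0$ a.e.\ for all but countably many $\la$. Fix such a $\la$. Let $\mathcal N\subset\overline Q$ be the null set consisting of $\partial Q$ and the points where $L_\la=0$, where $\theta<\theta_*$, or where the Lipschitz functions $N_i$ are not differentiable with the gradients \eqref{N}. By the coarea formula, for a.e.\ $z$ the level set of $\Phi_\la$ through $z$ meets $\mathcal N$ in a set of zero length.

For such $z$, take the curve given by \eqref{back} with $R=[0,z]$. By \eqref{PthL} and \eqref{Phi}, $dt=\la\theta\,dx$ along it. Hence $dN_i=q_i(\la/K_i-1)\,dx$, and the curve has the stated properties. General $z$ and $\la$ follow by the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{lem}\label{L:crit}
Consider a bounded weak solution and points $y\le z$ of $\overline Q$. Then $\Delta(\la)=\Phi_\la(z)-\Phi_\la(y)$ satisfies $\Delta(\la)\le K_n|\Delta'(\la)|$ on $\Lambda\cap(0,K_n)$.
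\end{lem}

\begin{proof}
Let primes denote $\partial_\la$, and put $\sigma=-\Phi_\la'$. Then $\partial_t\sigma=-L_\la'\ge\la^{-2}$ and $\partial_x\sigma=P_\la'\le0$. Thus $(\sigma,x)$ are bi-Lipschitz coordinates. In them, $\overline Q$ is the region $\sigma\ge\sigma(0,x)$, where $\sigma(0,\cdot)$ is nonincreasing. By \eqref{PthL}, $P'_\la=\theta L_\la+\la\theta L_\la'$. In the new coordinates we therefore have
\[
\partial_x\Phi_\la=-P_\la+\frac{L_\la P_\la'}{L_\la'}=\frac{\theta L_\la^2}{L_\la'}\le0,\qquad|\partial_\sigma\Phi_\la|=\Big|\frac{L_\la}{L_\la'}\Big|\le K_n .
\]
Go from $y$ to $z$ by changing $\sigma$ at fixed $x$, and by increasing $x$ at the larger of the two values of $\sigma$. Since $|\sigma(z)-\sigma(y)|=|\Delta'(\la)|$, the claim follows.
\end{proof}

Let $c$ and $\tilde c$ be entropy solutions with the same data, and suppose that $N(z)\ne\tilde N(z)$ at some $z=(\bar t,\bar x)\in Q$. The rational function
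\[
\Gamma(\la)=\tilde\Phi_\la(z)-\Phi_\la(z)=\sum_i\frac{K_i(\tilde N_i(z)-N_i(z))}{\la-K_i}
\]
has $l\ge1$ poles and at most $l-1$ zeros. Its poles and the point $K_0=0$ bound $l$ consecutive intervals. One of them, $J$, has no zero in its closure. After exchanging the two solutions if necessary, $\Gamma\ge\Gamma_0>0$ on $J$. In particular, $\Gamma\to+\infty$ at each end of $J$ other than $0$.

\emph{Construction of a boundary point.} Fix $\eta\in(0,1)$ and a step size $\tau>0$. Starting from $y=z$ and $I=J$, we construct points $y\le z$ and open intervals $I\subset J$ with ends among the $K_i$, such that
\begin{equation}\label{Delta}
\Delta(\la):=\Phi_\la(z)-\Phi_\la(y)=\sum_{K_i\notin I}\frac{r_i}{|\la-K_i|}-X\qquad\text{on }I .
\end{equation}
Here $0\le i\le n$, $r_i\ge0$ and $0\le X\le\bar x$. Moreover, $r_i>0$ whenever $K_i$ is an end of $I$ but not of $J$. Define on $I$
\[
f(\la)=\Delta(\la)+\eta\sum_{K_i\notin I}\frac1{|\la-K_i|}.
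\]
Then $f''\ge2\eta K_n^{-3}$. Since the $r_i$ are bounded in terms of $z$ and the solution, the minimum point of $f$ has a distance at least $1/C_\eta$ from the ends of $I$.

Choose $\la\in I\cap\Lambda$ close to the minimum point, with $|f'(\la)|\le\tau$. Follow the curve of Lemma \ref{L:flow} backward from $y$, until $t+x$ has dropped by $\tau$ or $\partial Q$ is reached. Let $y'$ be the new point. The increment has the form
\[
d(\zeta):=\Phi_\zeta(y)-\Phi_\zeta(y')=\sum_{i=0}^n\frac{d_i}{\zeta-K_i}-X',
\]
where $d(\la)=0$, $(\la-K_i)d_i\ge0$, $|d_i|\le C\tau$ and $0\le X'\le\tau$. Let $I'$ be the component of $I\setminus\{K_i:d_i\ne0\}$ that contains $\la$. The pair $(y',I')$ again satisfies \eqref{Delta} and the conditions after it.

If $I'\ne I$, then $d\ge-\tau$ on $I'$, so the minimum of $f$ drops by at most $\tau$. This happens at most $n$ times. If $I'=I$, then $d$ is convex on $I$ and $|d'(\la)|\le C_\eta\tau$. Hence
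\[
(f+d)(\zeta)\ge f(\la)-C_\eta\tau|\zeta-\la|+\eta K_n^{-3}|\zeta-\la|^2\ge\min_If-C_\eta\tau^2 .
\]
Initially $f>0$, and $\partial Q$ is reached after $O(1/\tau)$ steps. For small $\tau$, we thus arrive at a point $y\in\partial Q$ and an interval $I$ with
\begin{equation}\label{flow}
f\ge-\eta\qquad\text{on }I .
\end{equation}
By Lemma \ref{L:flow}, $t$ decreases strictly at each step, so $r_0>0$.

\emph{The contradiction.} The two solutions have the same potentials on $\partial Q$. Hence $\tilde\Phi_\la(z)-\tilde\Phi_\la(y)=\Delta(\la)+\Gamma(\la)$. This function is smooth on $I$ and tends to $+\infty$ at both ends, so it has a critical point $\la_1\in I$. Apply Lemma \ref{L:crit} to $\tilde c$, using continuity if $\la_1$ is one of the $K_i$. We obtain $\Delta(\la_1)\le-\Gamma_0$.

Fix $\vartheta\in(0,1)$ with $\vartheta\bar x\le\Gamma_0/2$. Let $\la_2=(1-\vartheta)\la_1+\vartheta\la_I$, where $\la_I$ is the midpoint of $I$. For $K_i\notin I$ we have $|\la_2-K_i|\ge(1-\vartheta)|\la_1-K_i|$ and $|\la_2-K_i|\ge\vartheta/C$. By \eqref{Delta},
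\[
f(\la_2)\le\frac{X-\Gamma_0}{1-\vartheta}-X+\frac{C\eta}\vartheta\le-\frac{\Gamma_0}2+\frac{C\eta}\vartheta .
\]
Here $C$, $\vartheta$ and $\Gamma_0$ do not depend on $\eta$. For small $\eta$, this contradicts \eqref{flow}. Therefore $N=\tilde N$ and $c=\tilde c$, which proves Theorem \ref{T3}.

\smallskip
We end with the meaning of \eqref{hypK}. Suppose that a molecule of species $i$ stays on the bed for a random time $\eps\tau_i$. Then
\[
k_i(a)=\frac{\mathbb P(\tau_i>a)}{\mathbb E\,\tau_i},
\]
and \eqref{hypK} says that $\tau_i$ has a bounded hazard rate and a finite variance. Exponential laws give \eqref{thomas}, and finite mixtures of them give models with several binding modes. Gamma laws of shape at least one and the algebraic kernels $k_i(a)=(\beta_i-1)(1+a)^{-\beta_i}$, $\beta_i>2$, are also covered. These laws may be combined freely among the species. By Theorem \ref{T3}, the limit depends on the kinetics only through the constants $K_i$.

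\end{document}
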